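\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=1.5in,top=1.2in,right=1.5in,bottom=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}

\begin{document}

\title[Elementary counterexamples to the local-global principle]
{Elementary counterexamples to the local-global principle for isotropy
over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Auel and Suresh on anisotropic
quadratic forms in $2^n$ variables, over function fields of
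transcendence degree $n \geq 2$, that become isotropic at every
discrete valuation.  The forms are given by one formula, and the proof
uses only the Tsen--Lang theorem, Hensel's lemma, and the extension of
valuations.  It yields counterexamples in every dimension from
$2^{n-1}+2$ to $2^n$.
\end{abstract}

\maketitle

\section*{Introduction}

By the theorem of Hasse and Minkowski, the isotropy of a quadratic form
over a number field can be tested in the completions of that field.
Colliot-Th\'el\`ene, Parimala, and Suresh~\cite[Theorem~3.1]{CTPS}
proved an analogue for forms in at least three variables over function
fields of curves over a nondyadic complete discretely valued field.
This note concerns function fields in several variables over an
algebraically closed field, where the analogous statement is false.

Throughout, $k$ is an algebraically closed field of characteristic
$\neq 2$ and $K/k$ is a finitely generated extension of transcendence
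degree $n \geq 2$.  Valuations are written additively and may have any
ordered abelian group of values.  A valuation $v$ on $K$ is
\textsl{discrete} if its value group is $\Z$, and then $K_v$ denotes
the completion.  A quadratic form over $K$ is \textsl{locally
isotropic} if it has a nontrivial zero over $K_v$ for every discrete
valuation $v$ on $K$.  The \textsl{local-global principle for isotropy}
in dimension $d$ is the assertion:
\begin{quote}
Every nondegenerate locally isotropic quadratic form in $d$ variables
over $K$ has a nontrivial zero over $K$.
\end{quote}
We give an elementary proof of the following result.

\begin{theoremintro}[{Auel--Suresh \cite[Theorem~1]{AS}}]
\label{thm:main}
Suppose that $k$ is not the algebraic closure of a finite field.  Then
the local-global principle for isotropy is false over $K$ in dimension
$2^n$.
\end{theoremintro}

Earlier examples, all with $n=2$, are due to Kim and Roush~\cite{KR},
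Jaworski~\cite{jaworski}, Bevelacqua~\cite{bevelacqua}, and Auel,
Parimala, and Suresh~\cite[\S6]{APS}.  For general $n$, Auel and Suresh
first reduce to a rational function field, using a trick of Bogomolov
and Springer's theorem on extensions of odd degree.  The Milnor
conjectures then translate the isotropy of a twisted Pfister form into
the vanishing of a Galois cohomology class on a generalized Kummer
variety.  They prove that this class is unramified by computing
residues, and that it is nonzero by a degeneration and the rigidity of
unramified cohomology.

Our proof works directly over $K$ and needs no cohomology, no
geometric model, and no theory of Pfister forms.  Given
$x_1,\dotsc,x_n \in K \smallsetminus k$ and $2^{n+1}$ distinct
constants $a_I, b_I \in k$, indexed by the subsets
$I \subseteq \{1,\dotsc,n\}$, we consider the diagonal form
\begin{equation}
\label{eq:q}
q = \sum_{I} f_I Z_I^2,
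\qquad\text{where}\qquad
f_I = \prod_{i \in I} \frac{x_i - a_I}{x_i - b_I} \in K^\times .
\end{equation}
Since the constants are distinct, only a few of the $f_I$ can fail to
be units at a given discrete valuation, and the remaining ones already
give an isotropic form (\S\ref{sec:local}).  On the other hand, there
is a valuation $w$ that is nontrivial on $k$ (\S\ref{sec:valuation})
for which suitable choices put the $w(f_I)$ in distinct classes
modulo~$2$.  This makes $q$ anisotropic (\S\ref{sec:main}).

The same proof works in each dimension $d$ with
$2^{n-1}+2 \leq d \leq 2^n$.  This should be compared with the main
theorem of Cassady~\cite{cassady}, who deduces from
Theorem~\ref{thm:main} counterexamples in the dimensions $d \neq 3$
with $2^{n-1} < d \leq 2^n$, relative to any nonempty set of divisorial
valuations in which each element of $K^\times$ has finite support.  For
the set of all discrete valuations on a rational function field, see
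also \cite[\S3]{cassady}.

Several ideas below come from earlier work.  Detecting anisotropy with
a valuation on the constants under which branch points collide is the
idea of \cite[Theorem~3.3]{AS}, which builds on work of Bogomolov and
of Gabber~\cite{gabber}.  Degenerations of diagonal forms resembling
Pfister forms are also central to the work of
Schreieder~\cite{schreieder}.  Bounding the transcendence degree of the
field generated by the residues of the coordinates is a step in
\cite[Proposition~3.1]{AS}, in the tradition of Colliot-Th\'el\`ene and
Ojanguren~\cite{CTO}.  Applying the Tsen--Lang theorem to a residue
form is standard, see for instance \cite[\S2]{cassady}.  The
simplification comes from two choices.  We give each coefficient its
own constants, which reduces local isotropy to a count.  We also choose
the $x_i$ after $w$, which makes the reduction to rational function
fields unnecessary.

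\section{A valuation nontrivial on the constants}
\label{sec:valuation}

We use two basic facts about a field extension $L/F$, for which see
\cite[\S\S3.1--3.2]{EP}.  Every valuation on $F$ extends to $L$.  If
$L/F$ is finite, then the value group of $F$ has finite index in the
value group of any such extension.

\begin{lemma}
\label{lem:valuation}
Suppose that $k$ is not the algebraic closure of a finite field.  Then
there exist a valuation $w$ on $K$, nontrivial on $k$ and with value
group $\Gamma$, and elements $x_1,\dotsc,x_n \in K \smallsetminus k$
such that:
\begin{enumerate}
\item[(a)] the classes of $w(x_1),\dotsc,w(x_n)$ form an $\F_2$-basis
of $\Gamma/2\Gamma$;
\item[(b)] $0 < w(x_i) < w(a)$ for all $i$ and all $a \in k$ with
$w(a)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The field $k$ contains $\Q$ or a rational function field $\F_p(s)$.
Each of these has a nontrivial valuation, which we extend to a
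valuation $w_0$ on $k$.  Since $k^\times$ is divisible, the value group
$\Delta$ of $w_0$ is a $\Q$-vector space.  Order $\Delta \times \Q^n$
lexicographically, comparing the $\Delta$-components first.

Let $t_1,\dotsc,t_n$ be a transcendence basis of $K/k$.  The Gauss
formula
$$
w\Bigl(\sum_\alpha c_\alpha t_1^{\alpha_1}\dotsm t_n^{\alpha_n}\Bigr)
= \min_{c_\alpha \neq 0}\, \bigl(w_0(c_\alpha),\alpha\bigr)
$$
extends $w_0$ to a valuation on $k(t_1,\dotsc,t_n)$ with value group
$\Delta \times \Z^n$, see \cite[\S2.2]{EP}.  Extend it further to $K$.
The resulting value group $\Gamma$ contains $\Delta \times \Z^n$ with
some finite index $e$.  As $\Gamma$ is torsion-free, the map
$\gamma \mapsto \frac{1}{e}(e\gamma)$ identifies it with an ordered
subgroup of $\Delta \times \Q^n$ satisfying
$$
\Delta \times \Z^n \;\subseteq\; \Gamma \;\subseteq\;
\Delta \times \tfrac{1}{e}\Z^n .
$$
Hence $\Gamma = \Delta \times \Lambda$ with $\Lambda$ free abelian of
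rank $n$.  Choose a basis $\lambda_1,\dotsc,\lambda_n$ of $\Lambda$,
changing signs so that each $\lambda_i$ is positive, and choose
$x_i \in K$ with $w(x_i) = (0,\lambda_i)$.  Then $x_i \notin k$ because
$w(k^\times) = \Delta \times \{0\}$.  Property (a) holds because
$\Delta = 2\Delta$, and (b) holds by the definition of the order.
\end{proof}

\section{Local isotropy}
\label{sec:local}

We recall the Tsen--Lang theorem \cite[Theorem~6]{lang} in the case of
quadratic forms: if $F$ is a finitely generated field of transcendence
degree $r \geq 0$ over an algebraically closed field, then every
quadratic form over $F$ in more than $2^r$ variables is isotropic.

For a collection $S$ of subsets of $\{1,\dotsc,n\}$, we write
$q_S = \sum_{I \in S} f_I Z_I^2$ for the corresponding subform of
\eqref{eq:q}.

\begin{prop}
\label{prop:local}
Let $x_1,\dotsc,x_n \in K \smallsetminus k$ be arbitrary, and let the
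$2^{n+1}$ constants $a_I,b_I \in k$ be distinct.  If
$|S| \geq 2^{n-1}+2$, then $q_S$ is locally isotropic.
\end{prop}
\begin{proof}
Let $v$ be a discrete valuation on $K$ with residue field $\kappa$.
Being a divisible subgroup of $\Z$, the group $v(k^\times)$ is zero, so
$k \subseteq \kappa$.  Moreover, $\kappa/k$ has transcendence degree at
most $n-1$.  Indeed, lifts of $n$ algebraically independent residues
would form a transcendence basis of $K/k$ generating a subfield on
which $v$ is trivial.  A uniformizer $\pi$ could not be algebraic over
that subfield, since the nonzero terms of a polynomial in $\pi$ would
have distinct values.

For each $i$ with $v(x_i) \geq 0$, let $\overline{x}_i \in \kappa$ be
the residue of $x_i$.  Let $F \subseteq \kappa$ be the field generated
over $k$ by these residues, and let $r \leq n-1$ be its transcendence
degree.  At least $r$ of the $\overline{x}_i$ are transcendental over
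$k$, so at most $n-r$ of them lie in $k$.  Call $I \in S$ \textsl{good}
if neither $a_I$ nor $b_I$ occurs among the $\overline{x}_i$.  As the
constants are distinct, at most $n-r$ members of $S$ are not good.
Since $2^{n-1}-2^r \geq n-1-r$, the number of good members is at least
$$
2^{n-1} + 2 - (n-r) \;\geq\; 2^r + 1 .
$$

If $I$ is good, then each factor $(x_i-a_I)/(x_i-b_I)$ of $f_I$ is a
unit at $v$.  Its residue is
$(\overline{x}_i-a_I)/(\overline{x}_i-b_I)$ if $v(x_i) \geq 0$, and is
$1$ if $v(x_i)<0$.  Thus $f_I$ is a unit with residue
$\overline{f}_I \in F^\times$.  By the Tsen--Lang theorem, there are
$\zeta_I \in F$ with
$$
\sum_{I \text{ good}} \overline{f}_I\, \zeta_I^2 = 0
$$
and $\zeta_J \neq 0$ for some good $J$.  For good $I \neq J$, lift
$\zeta_I$ to an element $z_I$ of the valuation ring, and put $z_I=0$
when $I \in S$ is not good.  Then $-f_J^{-1}\sum_{I \neq J} f_I z_I^2$
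is a unit with residue $\zeta_J^2$.  As $\kappa$ has characteristic
$\neq 2$, Hensel's lemma shows that this unit equals $z_J^2$ for some
$z_J \in K_v^\times$.  The vector $(z_I)_{I \in S}$ is a nontrivial
zero of $q_S$ over $K_v$.
\end{proof}

\section{Counterexamples to the local-global principle}
\label{sec:main}

We now choose the functions and constants in \eqref{eq:q} so that the
form is anisotropic.

\begin{theorem}
\label{thm:explicit}
Let $w$ and $x_1,\dotsc,x_n$ be as in Lemma~\ref{lem:valuation}, and
let $a_I,b_I \in k$ be $2^{n+1}$ distinct constants with $w(a_I)>0$ and
$w(b_I)=0$ for all $I$.  If $|S| \geq 2^{n-1}+2$, then $q_S$ is locally
isotropic and is anisotropic over $K$.
\end{theorem}
\begin{proof}
Local isotropy is Proposition~\ref{prop:local}.  By
Lemma~\ref{lem:valuation}(b), we have $w(x_i-a_I) = w(x_i)$ and
$w(x_i-b_I)=0$.  So for every $z \in K^\times$,
$$
w(f_I z^2) \equiv \sum_{i \in I} w(x_i) \pmod{2\Gamma}.
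$$
By Lemma~\ref{lem:valuation}(a), different subsets $I$ give different
classes in $\Gamma/2\Gamma$.  Hence, if $z_I \in K$ are not all zero,
the nonzero terms of $\sum_{I \in S} f_I z_I^2$ have pairwise distinct
values, and their sum is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $w$ and $x_1,\dotsc,x_n$ from Lemma~\ref{lem:valuation}, and pick
$c \in k^\times$ with $w(c)>0$.  Let the $a_I$ be
$c,c^2,\dotsc,c^{2^n}$ in any order, and put $b_I = 1+a_I$.  These
constants satisfy the hypotheses of Theorem~\ref{thm:explicit}, which
therefore gives a counterexample in each dimension $d$ with
$2^{n-1}+2 \leq d \leq 2^n$.  Since $n \geq 2$, this range includes
$d=2^n$.
\end{proof}

When $K$ is a rational function field, the proof of
Lemma~\ref{lem:valuation} allows us to take its variables as the $x_i$.
The residue characteristic of $w$ plays no role.  So in characteristic
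zero we may let $w$ extend the $2$-adic valuation, and take distinct
even integers for the $a_I$ and distinct odd integers for the $b_I$.
For example, put $g_j(T) = (T-2j)(T-2j-1)$.  After multiplying the
coefficients by squares, we find that the diagonal form
\begin{multline*}
\bigl\langle\, 1,\ g_1(x),\ g_2(y),\ g_3(z),\ g_4(x)g_4(y),\\
g_5(x)g_5(z),\ g_6(y)g_6(z),\ g_7(x)g_7(y)g_7(z) \,\bigr\rangle
\end{multline*}
over $\C(x,y,z)$ is anisotropic and locally isotropic.  It remains so
when any one or two of its entries are deleted.

\begin{remark}
The proof of Proposition~\ref{prop:local} applies to every nontrivial
valuation on $K$ that is trivial on $k$, with the henselization in
place of the completion.  A nontrivial valuation that detects the
anisotropy of $q$ must therefore be nontrivial on $k$.  For
$k=\overline{\F}_p$ there is no such valuation.  The forms \eqref{eq:q}
are still locally isotropic in this case, which is also excluded from
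\cite[Theorem~1]{AS}, but we make no claim about their anisotropy.
\end{remark}

\end{document}
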